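\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Nb}{\overline{\mathcal{N}}}

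\title{Local Testability of Minor-Closed Codes in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over a field of characteristic zero, every family of linear spaces of functions on the grids $\Sigma^n$ which is closed under permuting, identifying and adding variables is locally testable. This was known for polynomials of bounded degree and for sums of juntas. The test identifies the variables at random in blocks of random sizes, and we show that blocks of prescribed sizes do not suffice. The proof rests on a vanishing theorem for extensions between contravariant functors on finite sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A code is locally testable if a test which reads a bounded number of entries accepts every codeword, and rejects any other word with probability at least proportional to its distance from the code. The basic example is the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. Kaufman and Sudan \cite{KS} traced its success to symmetry. For functions on the vector spaces over a fixed finite field, they proved that every linear property which is invariant under linear substitutions, and defined by constraints of bounded size, is locally testable. Their work and the survey \cite{Su} put forward the general problem of deciding which invariances force a linear property to be testable. Symmetry and short constraints are not enough in general \cite{BMSS}.

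On a grid $\Sigma^n$, where $\Sigma$ is a bare finite set, the substitutions at hand are permutations and identifications of variables. The problem then has an additional difficulty when the values lie in $\mathbb{Q}$ or $\mathbb{R}$. Bafna, Srinivasan and Sudan \cite{BSS} proved that polynomials of bounded degree on $\{0,1\}^n$ are testable over every field, but that in characteristic zero even those of degree one are not locally decodable. The self-correction arguments of \cite{BLR,KS} are therefore unavailable. Amireddy, Srinivasan and Sudan \cite{ASS} extended the testing theorem to $\Sigma^n$ and to sums of functions of boundedly many variables, following \cite{DG,BP} for sums of functions of one variable. Polynomials on the Boolean slice were treated recently in \cite{ABSSW}. These results concern particular codes of constant relative distance. Alekseev and Filmus \cite{AF} allow arbitrary Boolean constraints, but for Boolean-valued functions.

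To our knowledge, no analogue of the theorem of Kaufman and Sudan has been proved for grids in characteristic zero. This paper provides one.

\subsection{The main theorem}

Fix a field $\F$ of characteristic zero and a nonempty finite set $\Sigma$. Given a map $\pi:X\to Y$ of nonempty finite sets and a function $f:\Sigma^X\to\F$, the \emph{minor} $f_\pi:\Sigma^Y\to\F$ is defined by $f_\pi(u)=f(u\circ\pi)$. A \emph{minor-closed code} $\cC$ is a choice of subspaces $\cC_X\subseteq\F^{\Sigma^X}$ such that $f\in\cC_X$ implies $f_\pi\in\cC_Y$. Examples are:
\begin{enumerate}
\item the polynomials of degree at most $t$, when $\Sigma\subseteq\F$, and the sums of functions of at most $t$ variables;
\item the solutions of any system of equations $\sum_j c_jf(\varphi_j\circ x)=0$, where the maps $\varphi_j:S\to\Sigma$ are fixed and $x$ ranges over $S^X$;
\item the sums $\sum_j g_j(\varphi_j\circ x)p_j(x)$, where the maps $\varphi_j:\Sigma\to S_j$ are fixed, the $g_j$ are arbitrary, and the $p_j$ are as in (1).
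\end{enumerate}
The codes in (2) and (3) can have exponential dimension, and relative distance tending to zero.

A \emph{law} on a finite set $S$ is a Borel probability measure $\Lambda$ on the simplex of probability vectors on $S$. To sample $\pi:[n]\to S$ from $\Lambda$, one draws a vector $w$ from $\Lambda$, and then draws the values $\pi(i)$ independently from $w$. The \emph{$\Lambda$-test} accepts $f$ if $f_\pi\in\cC_S$. It reads at most $|\Sigma|^{|S|}$ values of $f$, and it accepts every codeword. For a probability vector $\mu$ on $\Sigma$, write
\[
\dist_\mu(f,\cC)=\min_{g\in\cC_{[n]}}\mu^{\otimes n}\{x\mid f(x)\neq g(x)\}.
\]

\begin{thmab}\label{main}
Let $\cC$ be a minor-closed code and $\mu$ a probability vector on $\Sigma$. Then there are a finite set $S$, a law $\Lambda$ on $S$ and a constant $\kappa>0$ such that, for every $n$ and every $f:\Sigma^n\to\F$,
\[
\Pr_{\pi\sim\Lambda}[f_\pi\notin\cC_S]\geq\kappa\cdot\dist_\mu(f,\cC).
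\]
\end{thmab}

Thus $O(1/\varepsilon)$ non-adaptive queries distinguish codewords from functions at distance $\varepsilon$, with one-sided error and independently of $n$. Our proof gives no explicit values for $|S|$ and $\kappa$.

One might expect that a uniformly random map to a large set $S$ would do. This fails for one of the simplest codes.

\begin{thmab}\label{fixed}
Let $\Sigma=\{0,1\}$, let $\mu$ be uniform, and let $\cC$ consist of the linear forms $\sum_ia_ix_i$. If $\Lambda$ has finite support, then there are functions $f_n:\Sigma^n\to\F$ with $\dist_\mu(f_n,\cC)\geq\frac12-o(1)$ which pass the $\Lambda$-test with probability $1-o(1)$.
\end{thmab}

The hypothesis on the characteristic is used only in the proof of Theorem \ref{fixed}.

\subsection{A vanishing theorem}

By a \emph{module} we mean a contravariant functor from nonempty finite sets to $\F$-vector spaces. The dual of a minor-closed code is a finitely generated module. Given a family of laws, the sequences of functions whose supports are negligible for each of them also form a module $\cN$ (see Definition \ref{negl}). Correcting an approximate codeword amounts to extending a morphism into $\cN$, and Theorem \ref{main} is the case $i=1$ of the following.

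\begin{thmab}\label{vanish}
Every countable family of laws is contained in a countable family $\fL$, closed under pushforward, with the following property. If $\cN$ is a module of negligible functions for $\fL$, and $Q$ is a finitely generated module, then $\Ext^i(Q,\cN)=0$ for all $i\geq1$.
\end{thmab}

The higher groups are needed even for the case $i=1$. We compare $Q$ with modules induced from polynomial ones, and each comparison can raise the cohomological degree. Approximation by induced modules, and the transfer of $\Ext$ groups across an adjunction, are established techniques for FI-modules; see Nagpal \cite{N} and Li and Ramos \cite{LR}. Filtrations related to ours appear in the work of Tosteson \cite{T} on surjections and of Djament \cite{Dj} on vector spaces. We also use the Noetherian theorems of Sam and Snowden \cite{SS}.

\subsection{Small cocycles}

Polynomial modules occur in the homology of powers of a circle. The analytic part of the proof is Theorem \ref{cocycle}: on a combinatorial model of these tori, a cocycle of small support is the coboundary of a cochain of comparably small support, with constants independent of the dimension of the torus. Its proof combines random cones, as in Gromov \cite{Gr}, the heavy faces of \cite{KKL,EK}, and hypercontractivity, which was applied to tests on grids in \cite{BSS}. We randomize the cone points together with the distributions from which they are drawn. This lets a single reference measure control all product measures at once.

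\subsection{Organization}

Section 2 fixes notation. In Section 3 we study polynomial modules and the modules induced from them. Section 4 proves the theorem on small cocycles, and is independent of Section 3. In Section 5 we prove Theorems \ref{main}, \ref{fixed} and \ref{vanish}.

\section{Preliminaries}

\subsection{Modules and the Noetherian property}

All finite sets are taken from a fixed countable universe, such as the hereditarily finite sets. For a nonempty finite set $S$, let $P_S(X)=\F[S^X]$. Then $\Hom(P_S,Q)=Q(S)$, so $P_S$ is projective. A module is \emph{finitely generated} if it is a quotient of a finite sum of these. We write $L(X)=\F^X$, and we form tensor products of modules pointwise.

Let $V$ be a finite-dimensional vector space, and put $A(X)=V^{\otimes X}$ for every finite set $X$. An \emph{ideal} of $A$ is a family of subspaces $J(X)\subseteq A(X)$, stable under bijections, with $J(X)\otimes A(Y)\subseteq J(X\sqcup Y)$. The product of ideals is
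\[
(IJ)(X)=\sum_{X=X_1\sqcup X_2}I(X_1)\otimes J(X_2).
\]
If $I$ is generated by a subspace $W\subseteq V$, then $I^N$ is spanned by the pure tensors with at least $N$ factors in $W$.

\begin{theorem}[\cite{SS}, \S7.1 and \S8.1]\label{noeth}
Every submodule of a finitely generated module is finitely generated. Every ideal of $A$ is finitely generated.
\end{theorem}

The first statement is proved in \cite{SS} for the category of surjections, over which each $P_S$ is still finitely generated. The second is the Noetherian property of $\mathrm{FI}_m$-modules, with $m=\dim V$.

\begin{lemma}\label{AR}
Let $I_1,\dots,I_s$ be ideals of $A$ generated by subspaces of $V$. Then $\bigcap_tI_t^N\subseteq I_1\cdots I_s$ for $N\gg0$.
\end{lemma}

\begin{proof}
By induction on $s$, it suffices to show that $I^N\cap J\subseteq IJ$ for $N\gg0$, when $J$ is any ideal and $I$ is generated by $W\subseteq V$. We use the argument of Artin and Rees. Grade $\widetilde A(X)=(V\oplus W)^{\otimes X}$ by the number of factors in the second summand. Addition induces a map $q:\widetilde A\to A$ which takes the part $\widetilde A_N$ of degree $N$ onto $I^N$. The ideal $\bigoplus_N(\widetilde A_N\cap q^{-1}J)$ is generated by finitely many homogeneous elements. If $N$ exceeds their degrees, then each element of degree $N$ in this ideal is a sum of generators multiplied by tensors of positive degree. Its image under $q$ therefore lies in $IJ$.
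\end{proof}

\subsection{Negligible functions}

For a law $\Lambda$ on $S$ and a function $g:S^n\to\F$, put $\|g\|_\Lambda=\Pr_{x\sim\Lambda}[g(x)\neq0]$. A map $\varphi:S'\to S$ pushes laws forward and pulls functions back, and $\|\varphi^*g\|_\Lambda=\|g\|_{\varphi_*\Lambda}$.

\begin{definition}\label{negl}
Let $\fL$ be a family of laws closed under pushforward. Fix positive integers $n_\ell$ and positive real numbers $\delta_\ell$, for $\ell\geq1$. Let $\cA(S)$ be the space of all sequences $g=(g_\ell)$ of functions $g_\ell:S^{n_\ell}\to\F$. Such a sequence is \textbf{negligible} if $\|g_\ell\|_\Lambda=o(\delta_\ell)$ for every law $\Lambda\in\fL$ on $S$. The negligible sequences form a submodule $\cN\subseteq\cA$. A sequence of subsets of $S^{n_\ell}$ is negligible if its sequence of indicator functions is.
\end{definition}

If $S'\subseteq S$, then extension by zero takes $\cN(S')$ into $\cN(S)$. Indeed, the support of the extension lies in the support of the pullback along a retraction $S\to S'$.

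\section{Polynomial Modules and Induction}

\subsection{Partitioned sets}

Fix $d\geq1$. The objects of the category $\cP_d$ are the pairs $(X,\alpha)$, where $\alpha$ is a partition of the finite set $X$ into exactly $d$ nonempty blocks. A morphism $(X',\alpha')\to(X,\alpha)$ is a map $\varphi$ with $\varphi^{-1}\alpha=\alpha'$. A \emph{$\cP_d$-module} is a contravariant functor from $\cP_d$ to vector spaces. We write $P_{S,\sigma}$ for the projective represented by $(S,\sigma)$.

\begin{definition}
The module \textbf{induced} from a $\cP_d$-module $M$ is
\[
\Ind(M)(X)=\bigoplus_\alpha M(X,\alpha).
\]
A map $\varphi$ acts on the summand $\alpha$ through $M$ if $\varphi^{-1}\alpha$ has $d$ nonempty blocks, and by zero otherwise.
\end{definition}

The functor $\Ind$ is exact and faithful. The module $\Ind(P_{S,\sigma})$ is the quotient of $P_S$ by the span of the maps which miss a block of $\sigma$. Hence finitely generated $\cP_d$-modules are Noetherian.

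A \emph{labeling} of $(X,\alpha)$ is a map $y:X\to[d]$ whose fibers are the blocks of $\alpha$. Let $T_0(X,\alpha)$ have the labelings as a basis, so that $T_0$ is represented by $[d]$. Put $T_j=T_0\otimes L^{\otimes j}$. This is generated by its values on sets with at most $j+d$ elements.

\begin{definition}
A $\cP_d$-module is \textbf{polynomial} if it is a subquotient of a finite direct sum of modules $T_j$.
\end{definition}

\begin{proposition}\label{polyfil}
Every polynomial module has a finite filtration whose factors are quotients of finite direct sums of modules $T_j$.
\end{proposition}

\begin{proof}
Fix $(S,\sigma)$, and number its blocks $S_1,\dots,S_d$. The morphisms $(X,\alpha)\to(S,\sigma)$ form the disjoint union of the products $\prod_{i\in X}S_{y(i)}$ over the labelings $y$. Let $J_j(X,\alpha)$ be the space of functions which, on each product, are sums of functions of at most $j$ coordinates, and put $J_{-1}=0$. These are covariant subfunctors of the dual of $P_{S,\sigma}$. Any morphism $P_{S,\sigma}\to T_j$ factors through the quotient $J_j^*$. By the Noetherian property, a polynomial module is therefore a quotient of a finite sum of modules of the form $J_N^*$. It suffices to embed $J_j/J_{j-1}$ in a finite sum of functors $T_{j'}^*=T_0^*\otimes\F[X^{j'}]$.

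Choose pairs $(s_1,s'_1),\dots,(s_j,s'_j)$, each contained in a block of $\sigma$. Let $y$ be a labeling, and let $i_1,\dots,i_j\in X$ be distinct, with $s_t\in S_{y(i_t)}$ for all $t$. For $f\in J_j$, take the $j$-fold difference of $f$ in which coordinate $i_t$ changes from $s_t$ to $s'_t$. It is independent of the other coordinates. Using these numbers as coefficients gives a map
\[
J_j\longrightarrow T_0^*\otimes\bigl(\F[X^j]/\langle\text{tuples with a repetition}\rangle\bigr).
\]
The map is natural, because the difference of a minor at $(k_1,\dots,k_j)$ is the sum of the differences at the tuples lying over $(k_1,\dots,k_j)$. As the pairs vary, the common kernel of these maps is $J_{j-1}$. Finally,
\[
(i_1,\dots,i_j)\longmapsto[i_1]\otimes\dots\otimes[i_j]\otimes\bigotimes_{a<b}([i_a]-[i_b])
\]
naturally embeds the quotient of $\F[X^j]$ above in $\F[X^{j'}]$, where $j'=j+\binom j2$.
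\end{proof}

\subsection{Approximation by induced modules}

Let $\cK_d$ be the smallest class of modules which contains $P_{[d]}\otimes L^{\otimes j}$ for all $j$, and is closed under submodules, quotients and extensions. Put $\cK_0=0$. These classes increase with $d$, and every finitely generated module lies in one of them. The kernel of the surjection $P_{[d]}\otimes L^{\otimes j}\to\Ind(T_j)$ lies in $\cK_{d-1}$. Hence each member of $\cK_d$ has a finite filtration whose factors either lie in $\cK_{d-1}$ or are subquotients of some $\Ind(T_j)$.

\begin{proposition}\label{approx}
Let $Q$ be a subquotient of $\Ind(T_j)$. Then there are a polynomial $\cP_d$-module $M$ and a morphism $Q\to\Ind(M)$ whose kernel and cokernel lie in $\cK_{d-1}$.
\end{proposition}

\begin{proof}
For a submodule $U\subseteq\Ind(T_j)$, let $M_U\subseteq T_j$ be generated by the components $u_\alpha$ of the elements $u$ of $U$. Then $U\subseteq\Ind(M_U)$. We will show that $\Ind(M_U)/U\in\cK_{d-1}$. If $Q=U/U'$, the proposition then holds with $M=M_U/M_{U'}$.

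Finitely many components generate $M_U$. So we may fix $u\in U(S)$ and a partition $\alpha$ of $S$ into $d$ blocks, and prove that the image of
\[
\psi:P_S\to\Ind(M_U)/U,\qquad x\mapsto x^*u_\alpha,
\]
lies in $\cK_{d-1}$. Let $\beta$ range over the other partitions of $S$ into $d$ blocks. If there are none, then $\psi=0$.

Identify $P_S(X)$ with $V^{\otimes X}$, where $V=\F[S]$. For a partition $\gamma$ of $S$, let $I_\gamma$ be the ideal generated by the differences of elements in a common block of $\gamma$. The annihilator of $I_\gamma^N(X)$ is spanned by the functions of $x\in S^X$ which depend only on the composite $X\to S/\gamma$ and on at most $N-1$ values of $x$.

Each coordinate of $x^*u_\beta$ is such a function, with $\gamma=\beta$ and $N=j+1$. Thus $x\mapsto x^*u_\beta$ kills $I_\beta^{j+1}$, and likewise for $\alpha$. On $\prod_\beta I_\beta^{j+1}$, the map $x\mapsto x^*u_\alpha$ therefore agrees with $x\mapsto x^*u$, which takes values in $U$. It follows that
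\[
\ker\psi\supseteq I_\alpha^{j+1}+\prod_\beta I_\beta^{j+1}\supseteq\prod_\beta(I_\alpha+I_\beta)^{2j+1}.
\]
Now $I_\alpha+I_\beta=I_{\alpha\vee\beta}$, and the finest common coarsening $\alpha\vee\beta$ has fewer than $d$ blocks. By Lemma \ref{AR}, $\ker\psi$ contains $\bigcap_\beta I_{\alpha\vee\beta}^N$ for some $N$.

For $x\in S^X$, let $1_x\in L(X)^{\oplus S}$ list the indicator functions of the fibers of $x$. Consider the morphism
\[
\theta_\gamma:P_S\to P_{S/\gamma}\otimes(L^{\oplus S})^{\otimes(N-1)},\qquad x\mapsto[x\bmod\gamma]\otimes1_x^{\otimes(N-1)}.
\]
Its coordinates span the annihilator of $I_\gamma^N$, so its kernel lies in $I_\gamma^N$. The image of $\psi$ is therefore a quotient of the image of $\bigoplus_\beta\theta_{\alpha\vee\beta}$. The target of that map lies in $\cK_{d-1}$.
\end{proof}

\section{Small Cocycles on Tori}

\subsection{Two complexes}

Fix $r\geq1$. All distances are in the maximum norm. For $D\geq1$, let $K^D_q$ be the finite set of tuples $(v_0,\dots,v_q)$ of points of $\Z^r$ with diameter at most $D$, modulo simultaneous translation. These sets form a simplicial set, so the projectives $C^D_q=P_{K_q^D}$ form a complex. A basis element of $C^D_q(X)$, called a \emph{cell}, is a tuple of points of $G=(\Z^r)^X$ with diameter at most $D$, modulo translation.

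Following a device of Segal \cite{Se}, let $C'$ be the variant of $C^1$ in which the vertices of a cell carry strictly increasing indices in $\mathbb N$. Thus $C'_q$ is a sum of copies of $C_q^1$, one for each set of $q+1$ indices, and the boundary deletes a vertex together with its index. Distinct faces of a cell of $C'$ are then distinct cells. Forgetting the indices gives a chain map $\iota:C'\to C^D$.

\begin{lemma}\label{torus}
The map $\iota$ is a homotopy equivalence, and $H_q(C^D)\cong\bigwedge^q(L^{\oplus r})$. Moreover, $C^D$ has a direct summand whose homology vanishes in degrees below $r$ and is $L^{\otimes r}$ in degree $r$.
\end{lemma}

\begin{proof}
Before dividing by translations, both complexes are free resolutions of $\F$ over $\F[G]$. To see this, take a cycle with all coordinates in $[-s,s]$, and clip the coordinates to $[-s+1,s-1]$. The union of a cell and its image still satisfies the bound on the diameter, so the usual prism shows that the two cycles are homologous. In $C'$, we add a large constant to the indices of the image. Repeating this moves the cycle to the origin, where the augmented complex is exact.

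Thus $\iota$ is a quasi-isomorphism, and the homology is naturally $H_q(G;\F)=\bigwedge^q(G\otimes\F)$. A quasi-isomorphism between non-negatively graded complexes of projectives is a homotopy equivalence. Lastly, $K^D$ is a product of $r$ pointed simplicial sets. Collapsing them one at a time gives commuting idempotents $e_1,\dots,e_r$. By the K\"unneth formula, the image of $\prod_t(1-e_t)$ is the required summand.
\end{proof}

\subsection{The reference measure}

For the rest of this section, fix $d,k\geq1$, put $D=3\cdot10^k$, and write $K=K^D$ and $C=C^D$. Fix also $n$ and a map $y:[n]\to[d]$. A \emph{constant} is a positive number depending only on $d$, $k$ and $r$.

A \emph{type} on a finite set $S$ is a $d$-tuple $\mu=(\mu_1,\dots,\mu_d)$ of probability vectors on $S$. It defines the measure $\bigotimes_i\mu_{y(i)}$ on $S^n$. We write $\|g\|_\mu$ for the measure of the support of $g$, and we use the same notation for a \emph{mixture} of types, that is, an average of such measures.

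For $j\leq k$, let $\Phi_j\subseteq K_j$ consist of the tuples $(a_0,\dots,a_j)$ such that $a_s$ is within distance $10^s$ of $a_0,\dots,a_{s-1}$ for every $s$. The set $\Phi_0$ is a point. An \emph{extension} of an element of $\Phi_j$, or of $\Phi_j^n$, is obtained by appending a vertex so as to lie in $\Phi_{j+1}$, or in $\Phi_{j+1}^n$.

We define a random extension of $u\in\Phi_j^n$ as follows. For each pair $(c,a)\in[d]\times\Phi_j$, draw independently a uniformly random probability vector on the extensions of $a$. Then extend the letters $u_i$ independently, using the vector belonging to $(y(i),u_i)$. Write $R(\,\cdot\mid u)$ for the resulting distribution. Starting from $\Phi_0^n$, these steps define a measure $R$ on each $\Phi_j^n$. On $\Phi_k^n\subseteq K_k^n$, it is a mixture of types.

\begin{theorem}\label{cocycle}
There are constants $\delta_*$ and $c_0$, and a measurable rule assigning to each type $\mu$ on $K_{k-1}$ a mixture $\Psi\mu$ of types on $K_k$, with the following properties.
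\begin{enumerate}
\item The rule is independent of $n$ and $y$, and $\|\cdot\|_R\leq2\|\cdot\|_{\Psi\mu}$.
\item If $z:K_k^n\to\F$ is a cocycle with $\|z\|_R\leq\delta_*$, then there is a random cochain $h:K_{k-1}^n\to\F$ such that $h\circ\partial=z$, and $\E\|h\|_\mu\leq c_0\|z\|_{\Psi\mu}$ for every type $\mu$.
\end{enumerate}
\end{theorem}

\subsection{Random barycenters}

We attach a \emph{barycenter} $b(\tau)\in G=(\Z^r)^n$ to each cell $\tau$ of $C'([n])$ of dimension at most $k$. We do this by induction on the dimension, for one representative of $\tau$, and extend by translation.

The \emph{environment} $e_i$ of $\tau$ at $i\in[n]$ records $y(i)$ and, up to translation, the $i$-th coordinates of the vertices of $\tau$ and of the barycenters of its proper faces. It determines the \emph{allowed} values of $b(\tau)_i$:
\begin{itemize}
\item if $\tau$ is a vertex $v$, the points within distance $1$ of $v_i$;
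\item if $\dim\tau=j\geq1$, the points within distance $10^j$ of $b(\tau')_i$ for every proper face $\tau'$.
\end{itemize}
An allowed barycenter of a $j$-cell is within $10^j+2$ of every vertex of every cell containing it. Hence allowed values always exist, since the vertices of $\tau$ provide some. Moreover, the number of possible environments is bounded by a constant.

The \emph{free rule} for choosing $b(\tau)$ is as follows. For each possible environment $e$, with $m$ allowed values, draw independently a probability vector $W_e$ on these values, uniformly among the vectors with all entries at least $1/(2m)$. We call $W=(W_e)$ the \emph{weights} of $\tau$. Then draw the coordinates $b(\tau)_i$ independently from $W_{e_i}$.

A \emph{flag} is a chain of faces $\tau_0\subset\dots\subset\tau_j$ with $\dim\tau_s=s$. Its \emph{trace} is the element $(b(\tau_0),\dots,b(\tau_j))$ of $\Phi_j^n$.

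We use the following consequence of the general hypercontractivity theorem \cite[Chapter 10]{O}. Let $\nu$ be a product of finite probability spaces in which all atoms have mass at least $c>0$, and let $0\leq\lambda<1$. There is an $\eta=\eta(c,\lambda)>0$ such that, for every event $B$,
\begin{equation}\label{hyper}
\sum_{I\subseteq[n]}\lambda^{|I|}\,\bigl\|(1_B)^{=I}\bigr\|_2^2\leq\nu(B)^{1+\eta}.
\end{equation}
Here $g=\sum_Ig^{=I}$ is the orthogonal (Efron--Stein) decomposition.

\begin{lemma}\label{step}
There are constants $c_1$ and $\eta$ with the following property. Draw a cell of $C'([n])$, with a given set of indices, from any type. Choose the barycenters of its faces by the free rule. Fix a flag $\tau_0\subset\dots\subset\tau_{j+1}=\tau$ of faces, with $j<k$. Condition on the trace $u$ of $\tau_0\subset\dots\subset\tau_j$, and on the weights of the proper faces of $\tau$.

Let $B$ be a set of extensions of $u$. Let $p(e)$ be the probability that the trace of the whole flag lies in $B$, given the environments $e=(e_i)$ of $\tau$. Then:
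\begin{enumerate}
\item $\E\,p(e)\leq c_1R(B\mid u)$;
\item if $\beta,\varepsilon>0$ satisfy $R(B\mid u)\leq\varepsilon$ and $c_1\sqrt\varepsilon\leq\beta/2$, then
\[
\Pr[p(e)>\beta]\leq4c_1\beta^{-2}\varepsilon^{\eta/2}R(B\mid u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At first, condition only on the weights of the proper faces. The $e_i$ are then independent, and the distribution of $e_i$ depends only on $y(i)$. The environment $e_i$ determines $u_i$. Call it \emph{full} if every extension of $u_i$ is allowed.

Let $a=(0,a_1,\dots,a_j)\in\Phi_j$, and let $v$ be the $i$-th coordinate of the vertex $\tau_0$. Consider the assignment $b(\tau_s)_i=v+a_s$ for $1\leq s\leq j$, and $b(\tau')_i=v$ for all other proper faces $\tau'$ of $\tau$. Each of these values is allowed, given those of lower dimension. The assignment therefore has probability at least a constant, whatever the type. It produces a full environment with $u_i=a$.

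Now condition on $u$ as well. The $e_i$ remain independent, with distributions depending only on $(y(i),u_i)$. By the last paragraph, each of these distributions gives at least constant mass to some full environment $e^*$. Given the weights $W$ of $\tau$, the extension of $u$ has the product distribution $\nu_W$ with factors
\[
\nu_i=\sum_e\Pr[e_i=e]\,W_e.
\]
The term $e=e^*$ shows that the atoms of $\nu_i$ are at least a constant. It also shows that, as $W$ varies, $\nu_i$ has density at most a constant with respect to the uniform distribution on the simplex. Different pairs $(y(i),u_i)$ involve disjoint sets of environments, and so give independent vectors $\nu_i$. Comparing with the definition of $R$, we get $\E_W\nu_W(B)\leq c_1R(B\mid u)$. This is (1).

Fix $W$. Let $U_i$ take a function $g$ of the $i$-th letter of the extension to its conditional expectation given $e_i$. Then
\[
\Var_{\nu_i}(g)-\Var(U_ig)\geq\Pr[e_i=e^*]\Var_{W_{e^*}}(g)\geq(1-\lambda)\Var_{\nu_i}(g)
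\]
for a constant $\lambda<1$, because all entries of $W_{e^*}$ are at least a constant. The operator $U_W=\bigotimes_iU_i$ respects the orthogonal decompositions. It multiplies the squared norm of the component indexed by $I$ by at most $\lambda^{|I|}$. By \eqref{hyper},
\[
\E_e\bigl[(U_W1_B)(e)^2\bigr]\leq\nu_W(B)^{1+\eta}.
\]

We have $p(e)=\E_W(U_W1_B)(e)$. Call $W$ \emph{good} if $\nu_W(B)\leq\sqrt\varepsilon$. By (1) and Markov's inequality, $W$ fails to be good with probability at most $c_1\sqrt\varepsilon\leq\beta/2$. So $p(e)>\beta$ implies $\E_W[1_{\mathrm{good}}(U_W1_B)(e)]>\beta/2$. The inequalities of Markov and Jensen now give
\[
\Pr[p(e)>\beta]\leq4\beta^{-2}\,\E_W\bigl[1_{\mathrm{good}}\,\nu_W(B)^{1+\eta}\bigr]\leq4\beta^{-2}\varepsilon^{\eta/2}c_1R(B\mid u).\qedhere
\]
\end{proof}

Any choice of allowed barycenters defines a subdivision map $\sd$ and a homotopy $\Theta$, from $C'([n])$ to $C([n])$, in degrees at most $k$. Put $b*(v_0,\dots,v_q)=(-1)^{q+1}(v_0,\dots,v_q,b)$. Working with representatives, define
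\[
\sd\tau=b(\tau)*\sd\partial\tau,\qquad\Theta\tau=b(\tau)*(\iota\tau-\Theta\partial\tau),
\]
with $\sd\tau=b(\tau)$ when $\tau$ is a vertex. All tuples which occur have diameter at most $D$. In positive degrees $\partial(b*c)=c-b*\partial c$, and induction gives
\begin{equation}\label{homotopy}
\iota-\sd=\partial\Theta+\Theta\partial.
\end{equation}
The chain $\sd\tau$ is a signed sum of the traces of the flags ending at $\tau$. The chain $\Theta\tau$ is a signed sum of boundedly many cells, whose vertices are vertices of $\tau$ or barycenters of its faces.

\begin{lemma}\label{contract}
For every $\theta>0$ there is a $\delta_*>0$, depending only on $\theta,d,k,r$, with the following property. If $z:K_k^n\to\F$ satisfies $\delta:=\|z\|_R\leq\delta_*$, then the barycenters can be chosen at random so that:
\begin{enumerate}
\item for each cell, the joint distribution of the barycenters of its faces is at most $2^{2^{k+1}}$ times their distribution under the free rule;
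\item $\E\|z\circ\sd\|_\mu\leq\theta\delta$, for every type $\mu$ on the $k$-cells of $C'$ with any given set of indices.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=1/(2(k+1)!)$, and let $\varepsilon_0,\dots,\varepsilon_{k-1}>0$ satisfy $c_1\sqrt{\varepsilon_j}\leq\beta/2$. Call $u\in\Phi_k^n$ \emph{heavy} if $z(u)\neq0$. For $j<k$, call $u\in\Phi_j^n$ heavy if its heavy extensions have $R(\,\cdot\mid u)$-measure greater than $\varepsilon_j$. All other elements are \emph{light}. By Markov's inequality, the heavy elements of $\Phi_j^n$ have $R$-measure at most $\delta/(\varepsilon_j\cdots\varepsilon_{k-1})$. Take $\delta_*<\varepsilon_0\cdots\varepsilon_{k-1}$, so that the only element of $\Phi_0^n$ is light.

Suppose that barycenters have been chosen in dimensions below $\dim\tau$. Consider the event that all flags ending at $\tau$ have light traces. If the free rule gives it probability at least $1/2$, choose $b(\tau)$ by the free rule conditioned on this event. Otherwise use the free rule itself. The choices for different cells of the same dimension are made independently. Each step has density at most $2$ with respect to the free rule, and the faces of a cell are distinct. This proves (1).

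Say that $\tau$ \emph{fails} if all flags ending at its proper faces have light traces, but the above event has probability less than $1/2$. If no face of a $k$-cell $\sigma$ fails, then by induction all its flags have light traces, and so $z(\sd\sigma)=0$.

Draw $\sigma$ from $\mu$, and let $\tau$ be one of its faces, of dimension $j+1$. By (1), we may estimate the probability that $\tau$ fails under the free rule, at the cost of a constant factor. At most $(k+1)!$ flags end at $\tau$. So if $\tau$ fails, then for one of them, in the notation of Lemma \ref{step}, $u$ is light and $p(e)>\beta$, where $B$ is the set of heavy extensions of $u$. Apply Lemma \ref{step}(2) with $\varepsilon=\varepsilon_j$, and average over $u$. By repeated use of Lemma \ref{step}(1), the distribution of $u$ is at most $c_1^jR$. Hence
\[
\Pr[\tau\text{ fails}]\leq c\,\varepsilon_j^{\eta/2}\,\frac{\delta}{\varepsilon_{j+1}\cdots\varepsilon_{k-1}}
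\]
for a constant $c$. Choosing $\varepsilon_{k-1},\varepsilon_{k-2},\dots,\varepsilon_0$ small enough, in this order, makes the sum over all faces at most $\theta\delta$.
\end{proof}

\subsection{The proof of Theorem \ref{cocycle}}

By Lemma \ref{torus}, there are a chain map $\rho:C\to C'$ and a homotopy $\Gamma$ with $1-\iota\rho=\partial\Gamma+\Gamma\partial$. These are morphisms of modules. In each degree they therefore send a cell $x$ to a fixed finite linear combination of cells $\varphi\circ x$, where the maps $\varphi$ act letter by letter. If $x$ is drawn from a type, then so is each $\varphi\circ x$.

Let $z$ be a cocycle with $\delta=\|z\|_R\leq\delta_*$. Choose barycenters by Lemma \ref{contract}, and put
\[
z'=z\circ\sd\circ\rho,\qquad h'=z\circ\Gamma+z\circ\Theta\circ\rho.
\]
By \eqref{homotopy}, $z=z'+h'\circ\partial$. In particular $z'$ is a cocycle. If $\theta$ is a small enough constant, then $\E\|z'\|_\mu\leq\delta/4$ for every type $\mu$ on $K_k$.

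The value $h'(x)$ is a linear combination of the values of $z$ at boundedly many cells. Suppose that $x$ is drawn from a type $\mu$, and that the free rule is used. Given all the weights, each of these cells is distributed according to a type which depends only on $\mu$ and the weights. Averaging over the weights and over the cells defines a mixture $\Psi_0\mu$, independent of $z$, $n$ and $y$. Lemma \ref{contract}(1) gives $\E\|h'\|_\mu\leq c\|z\|_{\Psi_0\mu}$ for a constant $c$.

Since $R$ is a mixture of types, the event $\|z'\|_R\leq\delta/2$ has probability at least $1/2$. Condition on it, which at most doubles the expectations above, and repeat the construction with $z'$. We obtain random cocycles $z_0=z,z_1,\dots$ and cochains $h_s$ such that $z_s=z_{s+1}+h_s\circ\partial$ and, for all types $\mu$,
\[
\|z_s\|_R\leq2^{-s}\delta,\qquad\E\|z_{s+1}\|_\mu\leq2^{-s-1}\delta,\qquad\E\|h_s\|_\mu\leq2c\,\E\|z_s\|_{\Psi_0\mu}.
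\]
For fixed $n$, the quantity $\|\cdot\|_R$ takes finitely many values. So $\|z_s\|_R=0$ for large $s$. The next step then gives $\E\|z_{s+1}\|_\mu=0$ for a type of full support, and hence $z_{s+1}=0$ almost surely. The finite sum $h=\sum_sh_s$ satisfies $h\circ\partial=z$ and
\[
\E\|h\|_\mu\leq2c\bigl(\|z\|_{\Psi_0\mu}+\|z\|_R\bigr).
\]
The theorem follows with $\Psi\mu=\frac12(\Psi_0\mu+R)$. \qed

\section{Vanishing and Testability}

\subsection{The family of laws}

For each triple $(d,k,r)$, Theorem \ref{cocycle} turns a law $\Lambda$ on $[d]\times K_{k-1}$ into a law $\Lambda^+$ on $[d]\times K_k$. Draw $w$ from $\Lambda$, and split it into its marginal on $[d]$ and the type $\mu$ formed by its conditional distributions. (Where the marginal vanishes, use the uniform distribution.) Keep the marginal, and replace $\mu$ by a type drawn from $\Psi\mu$.

Given a countable family of laws, let $\fL$ be its closure under pushforward and under all the operations $\Lambda\mapsto\Lambda^+$. It is countable. Let $\cN$ be as in Definition \ref{negl}. We call a module $Q$ \emph{acyclic} if $\Ext^i(Q,\cN)=0$ for all $i\geq1$.

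\subsection{Induced modules are acyclic}

Fix $d$. Let $\cN_d(S,\sigma)\subseteq\cN(S)$ consist of the sequences supported on maps which meet every block of $\sigma$. This defines a $\cP_d$-module.

\begin{lemma}[Eckmann--Shapiro]\label{ES}
For a finitely generated $\cP_d$-module $M$, we have $\Ext^i(\Ind(M),\cN)\cong\Ext^i(M,\cN_d)$ for all $i$.
\end{lemma}

\begin{proof}
Since $\Ind$ is exact, it suffices to show that $\Ind(P_{S,\sigma})$ is acyclic, and that its morphisms to $\cN$ are naturally $\cN_d(S,\sigma)$. For $J\subseteq[d]$, let $S_J$ be the union of the corresponding blocks. The inclusions give a complex
\[
\cdots\to\bigoplus_{|J|=d-2}P_{S_J}\to\bigoplus_{|J|=d-1}P_{S_J}\to P_S,
\]
where $P_\emptyset=0$. Decompose it according to the set $J_0$ of blocks met by a basis element. The part belonging to $J_0$ is exact unless $J_0=[d]$, so the complex resolves $\Ind(P_{S,\sigma})$. As extension by zero preserves negligibility, applying $\Hom(-,\cN)$ gives a complex which decomposes in the same way. Its only cohomology is $\cN_d(S,\sigma)$, in degree zero.
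\end{proof}

Let $\mathcal B=(\mathcal B_\ell)$, where $\mathcal B_\ell$ is a set of partitions of $[n_\ell]$ into $d$ blocks. Call $\mathcal B$ negligible if the sequence of sets of their labelings is. In that case let $\cA_{\mathcal B}(S,\sigma)$ consist of all sequences $(g_\ell)$ with $g_\ell$ supported on $\{x\mid x^{-1}\sigma\in\mathcal B_\ell\}$. This is a submodule of $\cN_d$. It is injective, because
\[
\Hom(M,\cA_{\mathcal B})=\prod_\ell\prod_{\alpha\in\mathcal B_\ell}M([n_\ell],\alpha)^*.
\]
Let $\cN^0_d$ be the directed union of the $\cA_{\mathcal B}$, and put $\Nb=\cN_d/\cN_d^0$. A finitely generated $\cP_d$-module $M$ has a resolution by finitely generated projectives. Therefore
\begin{equation}\label{N0}
\Ext^i(M,\cN_d^0)=0\qquad(i\geq1).
\end{equation}
Note also that $\Hom(T_0,\Nb)=\Nb([d])=0$, since $\fL$ is closed under permutations of $[d]$.

\begin{lemma}\label{exact}
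For all $r,D\geq1$, the complex $\Hom(T_0\otimes C^D,\Nb)$ is exact.
\end{lemma}

\begin{proof}
The module $T_0\otimes C_k^D$ is represented by $[d]\times K_k^D$, partitioned by the first coordinate. Thus the term of degree zero vanishes. To prove exactness in degree $k\geq1$, we may take $D=3\cdot10^k$, by Lemma \ref{torus}.

Represent a cocycle by $z\in\cN_d([d]\times K_k)$. Each $z_\ell$ is a family of cochains $z_{\ell,y}:K_k^{n_\ell}\to\F$, indexed by the surjections $y:[n_\ell]\to[d]$. The coboundary acts on each member separately. All members are cocycles, except those lying over a negligible $\mathcal B$.

Let $\Lambda_0\in\fL$ be a law on $[d]$, and let $\Lambda$ be its pushforward along a section of $[d]\times K_{k-1}\to[d]$. Markov's inequality and Theorem \ref{cocycle}(1) give
\[
\Pr_{y\sim\Lambda_0}\bigl[\|z_{\ell,y}\|_R>\delta_*\bigr]\leq2\delta_*^{-1}\|z_\ell\|_{\Lambda^+}=o(\delta_\ell).
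\]
So $\mathcal B$ remains negligible when we add the partitions having a labeling $y$ with $\|z_{\ell,y}\|_R>\delta_*$. Replace $z$ by zero over $\mathcal B$. This does not change its class in $\Nb$.

Theorem \ref{cocycle} now applies to every $z_{\ell,y}$. Taking the primitive of $0$ to be $0$, we obtain random $h_\ell$ with $h_\ell\circ\partial=z_\ell$ and
\[
\E\|h_\ell\|_\Lambda\leq c_0\|z_\ell\|_{\Lambda^+}
\]
for every law $\Lambda$ on $[d]\times K_{k-1}$. Enumerate the laws of $\fL$ on this set as $\Lambda_1,\Lambda_2,\dots$. By Markov's inequality, some outcome satisfies $\|h_\ell\|_{\Lambda_j}\leq2^{j+1}c_0\|z_\ell\|_{\Lambda_j^+}$ for all $j$ at once. These outcomes form a negligible sequence with coboundary $z$.
\end{proof}

\begin{proposition}\label{indacyclic}
If $M$ is a polynomial $\cP_d$-module, then $\Ind(M)$ is acyclic.
\end{proposition}

\begin{proof}
By Lemma \ref{ES} and \eqref{N0}, it suffices to show that $\Ext^i(M,\Nb)=0$ for all $i\geq0$. Suppose that this holds in degrees below $i$, for all polynomial modules.

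We first treat $M=T_r$. The module $T_0$ is projective and has no nonzero morphisms to $\Nb$. For $r\geq1$, let $Z$ be the tensor product of $T_0$ with the summand in Lemma \ref{torus}. It is a complex of projectives with polynomial homology, and its lowest homology is $H_r(Z)=T_r$. By Lemma \ref{exact}, the spectral sequence
\[
E_2^{p,q}=\Ext^p(H_q(Z),\Nb)\Longrightarrow H^{p+q}\Hom(Z,\Nb)
\]
converges to zero. Its terms vanish for $p<i$ and for $q<r$. No nonzero differential enters or leaves the position $(i,r)$, so $\Ext^i(T_r,\Nb)=0$.

Next let $M$ be a quotient of a finite sum $T$ of modules $T_r$. The kernel is polynomial, so its $\Ext^{i-1}$ vanishes, and $\Ext^i(M,\Nb)$ embeds in $\Ext^i(T,\Nb)=0$. The general case follows from Proposition \ref{polyfil}.
\end{proof}

\subsection{The proofs of the main theorems}

\begin{proof}[The proof of Theorem \ref{vanish}]
An extension of acyclic modules is acyclic, and so is the kernel of a surjection between acyclic modules. We show by induction on $d$ that all members of $\cK_d$ are acyclic. It suffices to treat a subquotient $Q$ of $\Ind(T_j)$. Take the morphism $Q\to\Ind(M)$ of Proposition \ref{approx}. Its kernel and cokernel are acyclic by induction, and its target is acyclic by Proposition \ref{indacyclic}. Hence its image is acyclic, and therefore so is $Q$.
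\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
Apply Theorem \ref{vanish} to the law concentrated at $\mu$, and enumerate $\fL$ as $\Lambda_1,\Lambda_2,\dots$. The average of $\Lambda_1,\dots,\Lambda_\ell$ is a law on the disjoint union of their underlying sets. Adding unused variables does not affect membership in $\cC$, so the rejection probability of its test is the average of theirs.

Suppose that the theorem is false. Then this law fails with $\kappa=\ell^{-2}$. So there is a function $f_\ell:\Sigma^{n_\ell}\to\F$ with $\delta_\ell:=\dist_\mu(f_\ell,\cC)>0$, which each of the first $\ell$ tests rejects with probability less than $\delta_\ell/\ell$. Define $\cA$ and $\cN$ using these $n_\ell$ and $\delta_\ell$.

Let $\cC^\perp(X)\subseteq P_\Sigma(X)$ be the annihilator of $\cC_X$. Since $\cC$ is minor-closed, $\cC^\perp$ is a submodule. The element $f=(f_\ell)\in\cA(\Sigma)$ defines a morphism $P_\Sigma\to\cA$. It sends $v\in P_\Sigma(S)$ to the sequence of functions $\pi\mapsto\langle v,(f_\ell)_\pi\rangle$. For $v\in\cC^\perp(S)$, these vanish whenever $(f_\ell)_\pi\in\cC_S$. Thus the morphism takes $\cC^\perp$ into $\cN$.

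Since $\Ext^1(P_\Sigma/\cC^\perp,\cN)=0$, its restriction to $\cC^\perp$ extends to a morphism $P_\Sigma\to\cN$. This is given by some $g\in\cN(\Sigma)$, and $f-g$ kills $\cC^\perp$. Taking $S=[n_\ell]$ and $\pi$ the identity shows that $f_\ell-g_\ell\in\cC_{[n_\ell]}$. Therefore
\[
\delta_\ell\leq\mu^{\otimes n_\ell}\{g_\ell\neq0\}=o(\delta_\ell),
\]
which is a contradiction.
\end{proof}

\begin{proof}[The proof of Theorem \ref{fixed}]
Let $Y\subseteq[0,1]$ consist of $1/2$ and all sums of subsets of entries of the vectors in the support of $\Lambda$. This set is finite. Choose a $\mathbb Q$-linear map $\psi:\mathbb R\to\mathbb Q\subseteq\F$ with $\psi(1)=1$. Put $f_n(x)=\psi(t)$, where $t$ is an element of $Y$ nearest to $\frac1n\sum_ix_i$.

Suppose that $\pi$ is drawn using the vector $w$. By the law of large numbers, with probability $1-o(1)$ we have, for every $u\in\{0,1\}^S$,
\[
(f_n)_\pi(u)=\psi\Bigl(\sum_sw_su_s\Bigr)=\sum_s\psi(w_s)u_s.
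\]
In that case the test accepts. On the other hand, $f_n=1/2$ on all but an $o(1)$ fraction of the cube. A linear form takes the value $1/2$ on at most half of the cube: either it is zero, or flipping some fixed coordinate always changes its value.
\end{proof}

\subsection{A question}

By Theorem \ref{noeth}, every minor-closed code is the solution space of finitely many equations $\sum_jc_jf(\varphi_j\circ x)=0$. The constants in Theorem \ref{cocycle} can be computed, but our appeals to the Noetherian property and to contradiction give no control of the final test. For polynomials of bounded degree, explicit bounds are given in \cite{BSS,ASS}.

\begin{question}
Can $|S|$ and $1/\kappa$ in Theorem \ref{main} be bounded explicitly in terms of $\mu$ and the sizes of the domains of the maps $\varphi_j$?
\end{question}

\begin{thebibliography}{ABSSW}

\bibitem[AF]{AF} Y. Alekseev and Y. Filmus, \emph{Approximate polymorphisms of predicates}, arXiv:2506.12155.

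\bibitem[ABSSW]{ABSSW} P. Amireddy, A. R. Behera, S. Srinivasan, M. Sudan and S. V. Willumsgaard, \emph{Low-degree testing over Boolean slices}, arXiv:2608.21730.

\bibitem[ASS]{ASS} P. Amireddy, S. Srinivasan and M. Sudan, \emph{Low-degree testing over grids}, RANDOM 2023, arXiv:2305.04983.

\bibitem[BSS]{BSS} M. Bafna, S. Srinivasan and M. Sudan, \emph{Local decoding and testing of polynomials over grids}, arXiv:1709.06036.

\bibitem[BMSS]{BMSS} E. Ben-Sasson, G. Maatouk, A. Shpilka and M. Sudan, \emph{Symmetric LDPC codes are not necessarily locally testable}, CCC 2011.

\bibitem[BLR]{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993).

\bibitem[BP]{BP} A. Bogdanov and G. Prakriya, \emph{Direct sum and partitionability testing over general groups}, ICALP 2021.

\bibitem[DG]{DG} I. Dinur and K. Golubev, \emph{Direct sum testing: the general case}, RANDOM 2019.

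\bibitem[Dj]{Dj} A. Djament, \emph{Foncteurs en grassmanniennes, filtration de Krull et cohomologie des foncteurs}, M\'em. Soc. Math. Fr. 111 (2007).

\bibitem[EK]{EK} S. Evra and T. Kaufman, \emph{Bounded degree cosystolic expanders of every dimension}, STOC 2016.

\bibitem[Gr]{Gr} M. Gromov, \emph{Singularities, expanders and topology of maps. Part 2}, Geom. Funct. Anal. 20 (2010).

\bibitem[KKL]{KKL} T. Kaufman, D. Kazhdan and A. Lubotzky, \emph{Isoperimetric inequalities for Ramanujan complexes and topological expanders}, Geom. Funct. Anal. 26 (2016).

\bibitem[KS]{KS} T. Kaufman and M. Sudan, \emph{Algebraic property testing: the role of invariance}, STOC 2008.

\bibitem[LR]{LR} L. Li and E. Ramos, \emph{Depth and the local cohomology of $\mathrm{FI}_G$-modules}, Adv. Math. 329 (2018).

\bibitem[N]{N} R. Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, arXiv:1505.04294.

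\bibitem[O]{O} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem[SS]{SS} S. Sam and A. Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017).

\bibitem[Se]{Se} G. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968).

\bibitem[Su]{Su} M. Sudan, \emph{Invariance in property testing}, in Property Testing, Lecture Notes in Comput. Sci. 6390, Springer, 2010.

\bibitem[T]{T} P. Tosteson, \emph{Categorifications of rational Hilbert series and characters of $\mathrm{FS}^{\mathrm{op}}$ modules}, Algebra Number Theory 16 (2022).

\end{thebibliography}

\end{document}
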